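\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\OC}{\mathcal{O}_C}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theo}{Theorem}
\newtheorem*{theon}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{An elementary proof of the reduction theorem for $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
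\keywords{$p$-divisible groups, Rapoport--Zink spaces, semistability, Hodge--Tate map}
\subjclass[2020]{14L05, 14G22}

\begin{document}

\maketitle

\selectlanguage{french}
\begin{abstract}
On donne une preuve courte du th\'eor\`eme de Fargues sur le lieu semi-stable de l'espace de
Rapoport--Zink d'un groupe $p$-divisible simple. Elle repose sur une fonction auxiliaire et sur la
compacit\'e de $\mathrm{GL}_h(\Zp)$, et n'utilise ni anneaux de p\'eriodes ni vari\'et\'es de Shimura.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
We give a short proof of Fargues' theorem on the semistable locus in the Rapoport--Zink space of a
simple $p$-divisible group. It rests on an auxiliary function and on the compactness of
$\mathrm{GL}_h(\Zp)$, and uses neither period rings nor Shimura varieties.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Statement of the main theorem}

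We give a new proof of the following result of Fargues (\cite{F19}, th\'eo.~10).

\begin{theon}[Thm.~\ref{thm:main}]
Let $\mathbb{H}$ be a $p$-divisible group over $\Fpb$ which is simple up to isogeny, $\M_\eta$ the
Berkovich generic fibre of its Rapoport--Zink space, and
$$\pi_{dR}:\M_\eta\longrightarrow\F$$
the period morphism, with image $\F^a$. The $p$-torsion of the universal group is semistable on a
closed analytic domain $\M_\eta^{ss}$ and stable on an open subset $\M_\eta^{s}$. These loci satisfy:
\begin{enumerate}
\item $\pi_{dR}(\M_\eta^{ss})=\F^a$, that is, the Hecke translates of $\M_\eta^{ss}$ cover $\M_\eta$;
\item $\M_\eta^{ss}/p^{\Z}\to\F^a$ is quasi-finite;
\item $\M_\eta^{s}/p^{\Z}\to\F^a$ is an open immersion.
\end{enumerate}
\end{theon}

Let $H$ be the group at a geometric point of $\M_\eta$, of dimension $d$ and height $h$. A quotient
$H/G$ is semistable exactly when the finite flat subgroup $G$ maximizes
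$\deg G-\frac dh\htt G$. The difficulty is that, over a field whose valuation is not discrete, this
maximum has no obvious reason to exist. We show that
\begin{equation}\tag{$*$}\label{eq:star}
\deg G-\frac dh\htt G\ \leq\ c-\frac{\lambda_h-\lambda_1}{h},
\end{equation}
where $p^{\lambda_1}\leq\dots\leq p^{\lambda_h}$ are the elementary divisors of $G$ and $c$ depends
only on $H$. Thus {\it the maximum is taken over a finite set}, which gives (1) and (2) together.

We use the following known results, each stated where it is needed: Cartier duality, the formal group
of a connected $p$-divisible group, the Dieudonn\'e--Manin classification, the relation between degree
and discriminant, and the fact that $\pi_{dR}$ is \'etale with isogeny classes as fibres. The prime $p$
is arbitrary, and no result of \cite{F19} is used.

\subsection*{Description of the sections}

\subsubsection*{Section \ref{sec:degree}}
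Semistability is translated into a maximum problem (Lemma~\ref{lem:max}).

\subsubsection*{Section \ref{sec:HT}}
We prove that {\it the differentials of $r$ independent characters $H\to\mu_{p^\infty}$ span a space of
dimension at least $rd/h$} (Prop.~\ref{prop:key}). Otherwise some linear combination of characters
would vanish to very high order at the origin. It would then be so small at torsion points as to
contradict the orthogonality relations.

\subsubsection*{Section \ref{sec:reduction}}
Inequality \eqref{eq:star} follows by estimating one determinant (Thm.~\ref{thm:bound}).

\subsubsection*{Section \ref{sec:RZ}}
We deduce the main theorem. We also check that {\it the covering by Hecke translates is locally finite}
and that the morphism in (2) is topologically proper (Prop.~\ref{prop:locfin}).

\bigskip

For Lubin--Tate spaces, (1) goes back to Gross and Hopkins (\cite{GH}, cor.~23.15). The proof of the
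general case in \cite{F19} introduces renormalized Harder--Narasimhan polygons and a descent algorithm.
It shows that the algorithm stops over discretely valued fields and for Hodge--Tate modules. It then
compares polygons by means of an integral Hodge--Tate estimate, the curve \cite{FF} and results of
\cite{SW}. Finally it reaches arbitrary points from classical ones by a compactness argument on a
Shimura variety. None of these steps appears below.

Two ideas that we keep are due to Fargues: the degree function \cite{F10}, and its control by the
Hodge--Tate map \cite{F19}. Lemma~\ref{lem:max} rearranges observations from sections 2.1 and 8.1 of
\cite{F19}. The statement of Proposition~\ref{prop:key} is also known. It is obtained from the curve in
section 7.2 of \cite{F19}, and in greater generality by Cornut and Peche Irissarry \cite{CP}; the case
$r=1$ is prop.~2.1 of \cite{F06}. Our proof of it borrows the method of auxiliary functions from
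transcendence theory, as in the six exponentials theorem (see \cite{Se} for the $p$-adic version). We
know of no earlier use of this method for the Hodge--Tate map.

The argument of Section~\ref{sec:reduction} is an instance of the Kempf--Ness principle that a stable
point has a proper length function \cite{KN}; see \cite{PV} for the link between stability and
buildings. The closest version is that of Shram (\cite{Sh}, sec.~1.2), who also combines the Cartan
decomposition with compactness. He uses it to prove cocompactness results for period domains, a question
also treated by Mieda \cite{Mi}. Lastly, maximizing the degree is a local analogue of minimizing the
Faltings height in an isogeny class \cite{Fal}.

\section{Semistable groups and maxima of the degree}\label{sec:degree}

Throughout, $C|\Qp$ is algebraically closed and complete for a real valuation $v$ with $v(p)=1$. We
write $\m$ for the maximal ideal of $\OC$ and $k$ for the residue field. Let $H$ be a $p$-divisible
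group over $\OC$ of height $h\geq1$ and dimension $d$.

\subsection{Definitions}

Let $G$ be a commutative finite flat group scheme over $\OC$, of order $|G|=p^{\htt G}$. Its degree is
$\deg G=\sum_i v(t_i)$, where $\omega_G\simeq\bigoplus_i\OC/t_i$. If $G$ is the kernel of an isogeny
$\varphi:H\to H'$, then $\omega_G$ is the cokernel of $\varphi^*:\omega_{H'}\to\omega_H$, so that
\begin{equation}\label{eq:det}
\deg G=v(\det\varphi^*).
\end{equation}
We also have the standard formula expressing the discriminant as the norm of the different
(see \cite{F10}):
\begin{equation}\label{eq:disc}
|G|\cdot\deg G=v\big(\disc\mathcal{O}(G)\big).
\end{equation}
If a morphism $G\to G'$ is an isomorphism on generic fibres, then $\mathcal{O}(G')$ is a sublattice of
$\mathcal{O}(G)$, and \eqref{eq:disc} gives $\deg G\leq\deg G'$.

By a {\it subgroup} of $H$ we mean a finite flat closed subgroup scheme. Schematic closure identifies
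these with the finite subgroups of $\bigcup_nH[p^n](\OC)\simeq(\Qp/\Zp)^h$. The notations $G[p^n]$,
$p^nG$ and $p^{-n}G$ are understood through this identification. We call $G$ {\it primitive} if it does
not contain $H[p]$. Every subgroup has the form $p^{-n}G$ with $G$ primitive and $n\geq0$.

\begin{defi}
Put $\delta(G)=\deg G-\frac dh\htt G$. We call $H$ semistable if $\delta(G)\leq0$ for all subgroups
$G\subset H[p]$, and stable if moreover $\delta(G)<0$ whenever $0\neq G\subsetneq H[p]$.
\end{defi}

These conditions say that $H[p]$ is semistable, resp.\ stable, for the slope $\deg/\htt$ of \cite{F10}.

\subsection{A criterion for semistability}

For subgroups $G\subset G'$ of $H$ and $n\geq0$, formula \eqref{eq:det} gives
\begin{equation}\label{eq:add}
\delta(G'/G)=\delta(G')-\delta(G),\qquad\delta(p^{-n}G)=\delta(G).
\end{equation}
Since $p^n:G/G[p^n]\to p^nG$ is an isomorphism on generic fibres, we also have
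\begin{equation}\label{eq:sub}
\delta(G)\leq\delta(G[p^n])+\delta(p^nG).
\end{equation}

\begin{lemm}\label{lem:max}
Let $G$ be a subgroup of $H$.
\begin{enumerate}
\item $H/G$ is semistable if and only if $G$ maximizes $\delta$ among all subgroups of $H$.
\item If $H$ is stable and $G$ is primitive and nonzero, then $\delta(G)<0$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:sub} with $n=1$ and induction on the order, $\delta\leq0$ on all subgroups of a semistable
$p$-divisible group. In case (2) it follows that $\delta(G)\leq\delta(G[p])<0$.

Suppose that $H/G$ is semistable, and let $G'$ be any subgroup of $H$. For large $n$ we have
$G\subset p^{-n}G'$, whence $\delta(G')-\delta(G)=\delta(p^{-n}G'/G)\leq0$. Conversely, if $G$ maximizes
$\delta$, then $\delta\leq0$ on all subgroups of $H/G$ by \eqref{eq:add}.
\end{proof}

\section{The Hodge--Tate map of a group with isoclinic reduction}\label{sec:HT}

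In this section {\it $H_k$ is isoclinic and $d\geq1$}. By the Dieudonn\'e--Manin classification
\cite{Ma}, $H_k$ is then connected, and isogenous to a group $H_0$ which is defined over $\mathbb{F}_p$
and whose Frobenius $F$ satisfies $F^h=p^d$.

\subsection{Characters}

As $H_k$ is connected, $H$ is the $p$-divisible group of a formal group law $+_H$ over $\OC$ in $d$
variables $X=(X_1,\dots,X_d)$ (\cite{Ta}, sec.~2.2; \cite{Me}, chap.~II for a non-noetherian base). A
torsion point is thus a tuple $x\in\m^d$, and we put $v(x)=\min_iv(x_i)$. Let
$$T(H)=\Hom(H,\mu_{p^\infty}),$$
written multiplicatively. By Cartier duality this is a free $\Zp$-module of rank $h$, and its quotient
by $p^n$-th powers is the character group of $H[p^n](\OC)$.

An element of $T(H)$ is a series $\chi\in\OC[[X]]$ with $\chi(0)=1$ and $\chi(X+_HY)=\chi(X)\chi(Y)$.
Taking the linear term defines the Hodge--Tate map
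$$\alpha:T(H)\longrightarrow\omega_H=\OC^d.$$
It is $\Zp$-linear and commutes with pullback by isogenies. We assume nothing else about it.

\subsection{The size of torsion points}

\begin{lemm}\label{lem:torsion}
Let $a,b\geq1$ be integers such that $F^b$ kills $H_k[p^a]$. There is $\eps>0$ such that
$$v(x)\geq\eps p^{-bn}\qquad\text{for all }n\geq0\text{ and }x\in H[p^{an}](\OC).$$
\end{lemm}

\begin{proof}
Let $A=\mathcal{O}(H[p^a])$. The hypothesis says that $X_1^{p^b},\dots,X_d^{p^b}$ lie in $\m A$. They
therefore lie in $\varpi A$ for some nonzero $\varpi\in\m$. Put $\eps=v(\varpi)$ and
$\mathfrak{a}_n=\{t\in\OC\mid v(t)\geq\eps p^{-bn}\}$, an ideal containing $\varpi$.

The case $n=0$ is trivial. If $x\in H[p^{a(n+1)}](\OC)$, then $[p^a](x)\equiv0\bmod\mathfrak{a}_n$ by
induction. So $x\bmod\mathfrak{a}_n$ is a point of $H[p^a]$, that is, a homomorphism
$A\to\OC/\mathfrak{a}_n$. It kills $\varpi A$, hence $x_i^{p^b}\in\mathfrak{a}_n$ and
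$x_i\in\mathfrak{a}_{n+1}$ for all $i$.
\end{proof}

\subsection{The key result on characters}

\begin{prop}\label{prop:key}
Let $\chi_1,\dots,\chi_h$ be a basis of $T(H)$ and $1\leq r\leq h$. The dimension $s$ of the $C$-span of
$\alpha(\chi_1),\dots,\alpha(\chi_r)$ satisfies $s\geq rd/h$.
\end{prop}

\begin{proof}
{\it Reduction.} It suffices to prove that $bs\geq ar$ for every pair $(a,b)$ as in
Lemma~\ref{lem:torsion}. Indeed, choose an isogeny $u:H_k\to H_0$. Its kernel is connected, so
$F^e=w\circ u$ for some $e\geq0$ and some isogeny $w:H_0\to H_k^{(p^e)}$. For $m\geq1$,
$$F^{hm+e}=w^{(p^{hm})}\circ F^{hm}\circ u=w^{(p^{hm})}\circ u\circ p^{dm}.$$
We may thus take $(a,b)=(dm,hm+e)$, and let $m$ tend to infinity.

Fix such a pair, with $\eps$ as in the lemma, and suppose that $bs<ar$.

\smallskip
{\it The characters depend on only $s$ variables.} The formal series $\log\chi_i\in C[[X]]$ has linear
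term $\alpha(\chi_i)$ and is a solution of
$$\ell(X+_HY)=\ell(X)+\ell(Y).$$
A nonzero solution has a nonzero linear term, because its lowest homogeneous part $P$ satisfies
$P(2X)=2P(X)$ and $C$ has characteristic zero. Hence $\log\chi_1,\dots,\log\chi_r$ span a space of
dimension $s$. Let $\ell_1,\dots,\ell_s$ be a basis of it. For $\nu\in\Z^r$ we can then write
$$\chi^\nu:=\chi_1^{\nu_1}\cdots\chi_r^{\nu_r}=\exp\Big(\sum_i\nu_i\log\chi_i\Big)
=E_\nu(\ell_1,\dots,\ell_s),\qquad E_\nu\in C[[Y_1,\dots,Y_s]].$$

\smallskip
{\it The auxiliary function.} Put
$$q=p^{an},\qquad N=n^2p^{bn},$$
with $n$ so large that $N^s<q^r$ and $\eps n>ah$. There are at most $N^s$ monomials of degree $<N$ in
$s$ variables, and there are $q^r$ indices $\nu\in\{0,\dots,q-1\}^r$. We can therefore find $z_\nu\in C$,
not all zero, such that $\sum_\nu z_\nu E_\nu$ has no term of degree $<N$. Scale them so that
$\min_\nu v(z_\nu)=0$. The series
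$$\Phi=\sum_\nu z_\nu\chi^\nu$$
lies in $\OC[[X]]$. It has no term of degree $<N$, since the $\ell_j$ have no constant term. By
Lemma~\ref{lem:torsion},
$$v(\Phi(x))\geq Nv(x)\geq\eps n^2\qquad\text{for all }x\in H[q](\OC).$$

\smallskip
{\it Orthogonality.} The $q^r$ series $\chi^\nu$ restrict to distinct characters of $H[q](\OC)$, a group
of order $q^h$. Hence
$$q^hz_\nu=\sum_{x\in H[q](\OC)}\Phi(x)\,\chi^\nu(x)^{-1}.$$
Choose $\nu$ with $v(z_\nu)=0$. Taking valuations gives $ahn\geq\eps n^2$, contrary to the choice of $n$.
\end{proof}

\section{The reduction theorem}\label{sec:reduction}

In this section {\it $H_k$ is isoclinic and $(d,h)=1$}. By the Dieudonn\'e--Manin classification, this
is the same as being simple up to isogeny.

\subsection{An upper bound for the degree}

\begin{theo}\label{thm:bound}
There is a real number $c$ such that, for every subgroup $G$ of $H$ with
$G(\OC)\simeq\bigoplus_{i=1}^h\Z/p^{\lambda_i}$ and $0\leq\lambda_1\leq\dots\leq\lambda_h$,
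$$\delta(G)\leq c-\frac{\lambda_h-\lambda_1}{h}.$$
\end{theo}

\begin{proof}
If $h=1$, every subgroup is an $H[p^n]$ and $\delta=0$. So let $h\geq2$, which forces $d\geq1$.

Let $\mathcal{I}$ be the set of subsets $I\subset\{1,\dots,h\}$ with $d$ elements such that
$$e_r(I):=\big|I\cap\{1,\dots,r\}\big|-\frac{rd}{h}\geq0\qquad\text{for }1\leq r\leq h.$$
For such an $I$ we have $e_h(I)=0$. Since $(d,h)=1$, we also have $e_r(I)\geq1/h$ for $0<r<h$.

Given an ordered basis $\underline\chi=(\chi_1,\dots,\chi_h)$ of $T(H)$ and $I\in\mathcal{I}$, put
$$D_I(\underline\chi)=\det\big(\alpha(\chi_i)\big)_{i\in I}\in\OC.$$
One of these determinants is nonzero. Indeed, consider the indices $i$ for which $\alpha(\chi_i)$ is not
in the $C$-span of the preceding vectors. The corresponding vectors are independent, and
Proposition~\ref{prop:key} says that this set of indices belongs to $\mathcal{I}$. The function
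$$\underline\chi\longmapsto\min_{I\in\mathcal{I}}v\big(D_I(\underline\chi)\big)$$
is therefore finite and continuous on the space of ordered bases. That space is homeomorphic to
$\mathrm{GL}_h(\Zp)$, hence compact. Let $c$ be the maximum of the function.

Now let $\varphi:H\to H'=H/G$ be the projection. The cokernel of $\varphi^*:T(H')\to T(H)$ is the
character group of $G(\OC)$. So there is a basis $\underline\chi$ of $T(H)$ such that the
$\chi_i^{p^{\lambda_i}}$ form a basis of $\varphi^*T(H')$. Applying $\alpha$, we get
$$p^{\lambda_i}\alpha(\chi_i)\in\varphi^*\omega_{H'}\qquad\text{for all }i.$$
The determinant of any $d$ vectors of $\varphi^*\omega_{H'}$ is divisible by $\det\varphi^*$. Choose
$I\in\mathcal{I}$ with $v(D_I(\underline\chi))\leq c$. Then \eqref{eq:det} gives
$\deg G\leq c+\sum_{i\in I}\lambda_i$. Summing by parts,
\begin{equation*}
\delta(G)-c\ \leq\ \sum_{i\in I}\lambda_i-\frac dh\sum_{i=1}^h\lambda_i
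\ =\ -\sum_{r=1}^{h-1}e_r(I)\,(\lambda_{r+1}-\lambda_r)\ \leq\ -\frac{\lambda_h-\lambda_1}{h}.\qedhere
\end{equation*}
\end{proof}

\subsection{Semistable quotients}

\begin{coro}\label{cor:finite}
The set of primitive subgroups $G$ of $H$ such that $H/G$ is semistable is finite and nonempty. If $H$
is stable, its only element is $0$.
\end{coro}

\begin{proof}
We look for the maxima of $\delta$ (Lemma~\ref{lem:max}). By \eqref{eq:add}, and since $\delta(0)=0$, we
may restrict to the primitive $G$ with $\delta(G)\geq0$. These have $\lambda_1=0$, hence
$\lambda_h\leq hc$ by Theorem~\ref{thm:bound}. So they form a nonempty finite set. The last assertion
follows from Lemma~\ref{lem:max}~(2).
\end{proof}

\section{Application to Rapoport--Zink spaces}\label{sec:RZ}

\subsection{Setting}

Let $\mathbb{H}$ be a $p$-divisible group over $\Fpb$, simple up to isogeny, of dimension $d$ and height
$h$. Let $\M$ be its space of deformations by quasi-isogeny over $W(\Fpb)$ \cite{RZ}. From now on $C$
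runs over the complete algebraically closed extensions of $W(\Fpb)[1/p]$.

A point $x\in\M_\eta(C)$ is a pair $(H_x,\rho_x)$, where $H_x$ is a $p$-divisible group over $\OC$ and
$\rho_x:\mathbb{H}\otimes\OC/p\to H_x\otimes\OC/p$ is a quasi-isogeny. In particular
Section~\ref{sec:reduction} applies to $H_x$. The loci $\M_\eta^{ss}$ and $\M_\eta^s$ are those where
$H_x$ is semistable, resp.\ stable. The group $p^\Z$ acts by scaling $\rho_x$, and $\M_\eta/p^\Z$ may be
identified with the open and closed subspace where $0\leq\htt\rho_x<h$.

A subgroup $G\subset H_x$, with projection $\varphi$, defines a point
$x/G=(H_x/G,\varphi\circ\rho_x)$. We have $x/(p^{-1}G)=p\cdot(x/G)$. The Hecke correspondences on
$\M_\eta/p^\Z$ are the finite \'etale correspondences sending $x$ to the points $x/G$, with $G$ primitive
and of given elementary divisors.

We use two basic properties of the period morphism. Both come from Grothendieck--Messing theory
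(\cite{RZ}, prop.~5.17 and 5.37; see \cite{F04}, chap.~2, for Berkovich spaces).
\begin{itemize}
\item The morphism $\pi_{dR}$ is \'etale.
\item Two points $x,y\in\M_\eta(C)$ have the same image in $\F(C)$ if and only if $\rho_y\rho_x^{-1}$
lifts to a quasi-isogeny $H_x\to H_y$.
\end{itemize}
A quasi-isogeny becomes an isogeny after multiplication by a power of $p$. Hence {\it the fibre of
$(\M_\eta/p^\Z)(C)\to\F(C)$ through $x$ consists of the points $x/G$ with $G$ primitive}.

\subsection{The degree in families}

The following facts are known from \cite{F10}. We include the short argument. Let $\M_n\to\M_\eta$ be
the finite \'etale covering which trivializes the $p^n$-torsion. A subgroup $S$ of $(\Z/p^n)^h$ defines a
subgroup $S_y\subset H_y$ at each geometric point $y$ of $\M_n$.

\begin{lemm}\label{lem:family}
The function $y\mapsto\deg S_y$ is continuous on $\M_n$. The locus $\M_\eta^{ss}$ is a closed analytic
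domain, and $\M_\eta^s$ is open.
\end{lemm}

\begin{proof}
We may work over an affine open subset of $\M$ on which the algebra of the $p^n$-torsion has a basis
$(f_j)_j$. The entries of the matrix $(f_j(\sigma))_{\sigma\in S,\,j}$ are analytic functions of $y$. Its
columns span the lattice $\mathcal{O}(S_y)\subset C^S$. If $\Delta$ runs over its maximal minors,
\eqref{eq:disc} gives
$$\deg S_y=\frac{2}{|S|}\min_\Delta v(\Delta(y)).$$
This function is continuous, and for $t\in\Q$ the condition $\deg S_y\leq t$ defines a closed analytic
domain. Take $n=1$ and intersect over the finitely many $S$. We find that the preimage of $\M_\eta^{ss}$
in $\M_1$ is a closed analytic domain, and that the preimage of $\M_\eta^s$ is open. Both properties pass
to the image under a finite \'etale morphism.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{thm:main}
With the notation above:
\begin{enumerate}
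\item $\pi_{dR}(\M_\eta^{ss})=\F^a$, and the Hecke translates of $\M_\eta^{ss}$ cover $\M_\eta$;
\item $\M_\eta^{ss}/p^\Z\to\F^a$ is quasi-finite;
\item $\M_\eta^s/p^\Z\to\F^a$ is an open immersion.
\end{enumerate}
\end{theo}

\begin{proof}
Let $x\in\M_\eta(C)$. By Corollary~\ref{cor:finite}, the fibre of $(\M_\eta/p^\Z)(C)\to\F(C)$ through $x$
contains at least one semistable point, and only finitely many. If $x$ is stable, it contains no
semistable point other than $x$.

Every point of $\M_\eta$ comes from a $C$-point for some $C$, whence (1). As $\pi_{dR}$ is \'etale, every
point above a given $z\in\F^a$ comes from a $C$-point above one fixed geometric point at $z$. So the
fibres in (2) are finite. Finally, the morphism in (3) is \'etale and injective on $C$-points for all $C$.
It is therefore injective with trivial residue field extensions, and so is an open immersion
(\cite{Be}, thm.~3.4.1).
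\end{proof}

\subsection{Local finiteness}

The bound on $G$ is locally uniform in $x$. In particular (2) also holds if quasi-compactness is made
part of the definition of a quasi-finite morphism.

\begin{prop}\label{prop:locfin}
The Hecke translates of $\M_\eta^{ss}/p^\Z$ form a locally finite covering of $\M_\eta/p^\Z$ by closed
analytic domains. Under $\M_\eta^{ss}/p^\Z\to\F^a$, the preimage of a compact set is compact.
\end{prop}

\begin{proof}
For $n\geq1$, let $U_n$ be the set of $x$ such that $\delta<0$ on all primitive subgroups of $H_x$ of
exponent exactly $p^n$. These sets are open by Lemma~\ref{lem:family}, and they cover $\M_\eta$ by
Theorem~\ref{thm:bound}. Let $x\in U_n$, and let $G\subset H_x$ be primitive with $H_x/G$ semistable. By
\eqref{eq:sub} and Lemma~\ref{lem:max},
$$\delta(G[p^n])\geq\delta(G)-\delta(p^nG)\geq0.$$
The primitive subgroup $G[p^n]$ thus has exponent less than $p^n$, which means that
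$G\subset H_x[p^{n-1}]$. So only finitely many Hecke correspondences join a point of $U_n$ to a semistable
point. This proves the first assertion.

Let $L\subset\F^a$ be compact. Since $\pi_{dR}$ is open and $\M_\eta$ is locally compact, there is a
compact $Z\subset\M_\eta$ with $L\subset\pi_{dR}(Z)$. Finitely many $U_n$ cover $Z$. The preimage of $L$
in $\M_\eta^{ss}/p^\Z$ is therefore a closed subset of a finite union of Hecke translates of $Z$, and each
of these is compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces},
Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem{CP} C.~Cornut and M.~Peche Irissarry, \emph{Harder--Narasimhan filtrations for
Breuil--Kisin--Fargues modules}, arXiv:1801.03341.

\bibitem{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
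Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{F04} L.~Fargues, \emph{Cohomologie des espaces de modules de groupes $p$-divisibles et
correspondances de Langlands locales}, Ast\'erisque \textbf{291} (2004), 1--199.

\bibitem{F06} L.~Fargues, \emph{L'isomorphisme entre les tours de Lubin--Tate et de Drinfeld au niveau
des points}, arXiv:math/0604063.

\bibitem{F10} L.~Fargues, \emph{La filtration de Harder--Narasimhan des sch\'emas en groupes finis et
plats}, J. reine angew. Math. \textbf{645} (2010), 1--39.

\bibitem{F19} L.~Fargues, \emph{Th\'eorie de la r\'eduction pour les groupes $p$-divisibles},
arXiv:1901.08270.

\bibitem{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge
$p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem{GH} B.~Gross and M.~Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space},
Contemp. Math. \textbf{158} (1994), 23--88.

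\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces},
Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{Ma} Yu.~Manin, \emph{The theory of commutative formal groups over fields of finite
characteristic}, Russian Math. Surveys \textbf{18} (1963), no.~6, 1--83.

\bibitem{Me} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups},
Lecture Notes in Math. \textbf{264}, Springer, 1972.

\bibitem{Mi} Y.~Mieda, \emph{On Siegel domains in $p$-adic period spaces}, arXiv:2611.40359.

\bibitem{PV} M.~van der Put and H.~Voskuil, \emph{Symmetric spaces associated to split algebraic groups
over a local field}, J. reine angew. Math. \textbf{433} (1992), 69--100.

\bibitem{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups},
Ann. of Math. Studies \textbf{141}, Princeton, 1996.

\bibitem{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups},
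Cambridge J. Math. \textbf{1} (2013), 145--237.

\bibitem{Se} J.-P.~Serre, \emph{D\'ependance d'exponentielles $p$-adiques},
S\'eminaire Delange--Pisot--Poitou \textbf{7} (1965/66), exp.~15.

\bibitem{Sh} V.~Shram, \emph{Cocompactness in $p$-adic period domains}, arXiv:2611.40733.

\bibitem{Ta} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966),
Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
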